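# RATIONAL MODELS WITH AN IRREDUCIBLE MODULAR REPRESENTATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify, in all ranks, the modular tensor categories whose representation of $\mathrm{SL}(2,\mathbb Z)$ is irreducible. This covers the rational conformal field theories whose conformal dimensions are pairwise incongruent modulo 1. Such a category is a product of factors belonging to distinct primes. Apart from two series of Virasoro type, only finitely many factors occur. In particular, the series of cuspidal representations $\rho_l$ studied by Eholzer and Skoruppa breaks off: it contains no modular category with $l\ge 10^6$.

## Contents

1. Introduction
2. The list of irreducible modular categories
3. Rational forms and the local factors of a modular representation
4. Splitting off the odd primes
5. The prime two and the proof of the classification
6. Cubic exponential sums and the end of the series $\rho_l$
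7. Comparison to earlier classifications

## 1. Introduction

To recover the conformal characters of a rational model from its central charge and conformal dimensions, one first has to identify the representation of $\mathrm{SL}(2,\mathbb Z)$ under which they transform. This works best when the representation is irreducible. It is automatically so if no two conformal dimensions differ by an integer.

Eholzer and Skoruppa [E-S] treated five models of this kind. Their representations are the members $l=5,11,17,23$ of a series $\rho_l$, defined for all odd primes $l\equiv-1 \bmod 3$. It is natural to ask whether this series of models continues, and which other models have an irreducible representation.

Eholzer [E] classified the possible fusion algebras with pairwise incongruent conformal dimensions in dimension less than 24. He suggested that Galois theory should remove the bound on the dimension. He also reported that, numerically, no further $\rho_l$ with $l<167$ gives a fusion algebra.

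In this paper we treat all ranks, in the framework of modular tensor categories, and we assume only irreducibility. There are three steps.

- Galois symmetry gives the representation a rational quadratic structure. Its discriminants exclude almost all representations of prime power level.
- Positivity of the fusion coefficients splits the category into factors belonging to single primes.
- For $\rho_l$, the Frobenius–Schur indicators force many cubic exponential sums to be very small. For large $l$ this contradicts the Sato–Tate law.

One point is left open. We prove that $\rho_l$ can occur only for $l<10^6$, and we give a numerical test for each $l$. We have not run this test on the remaining primes. We expect that only $5,11,17,23$ occur, but we do not prove it.

The results are stated in §2. In §3 we determine the possible factors of prime power level. In §§4 and 5 we pass from representations to categories. The series $\rho_l$ is the subject of §6, and §7 relates our list to earlier work.

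**Notation.** We put $\mathrm e(x)=e^{2\pi ix}$, $\Gamma=\mathrm{SL}(2,\mathbb Z)$, $T=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. For a unit $a$ modulo $n$ and $A\in\mathrm{SL}(2,\mathbb Z/n)$ we write
$$h(a)=\mathrm{diag}(a,a^{-1}),\qquad A^{(a)}=\mathrm{diag}(a,1)\,A\,\mathrm{diag}(a,1)^{-1}.$$
The matrix $A^*$ arises from $A$ by interchanging the two diagonal entries. Thus $*$ is the anti-automorphism fixing $S$ and $T$. By $\sigma_a$ we mean any automorphism of $\mathbb Q^{ab}$ with $\mathrm e(1/n)\mapsto\mathrm e(a/n)$.

## 2. The list of irreducible modular categories

Let $\mathcal C$ be a modular tensor category over $\mathbb C$; no unitarity is assumed. Denote its simple objects by $X,Y,\dots$, the unit by $0$, and the twists by $\theta_X$. Let $V$ be the vector space with orthonormal basis $e_X$.

A *modular representation* of $\mathcal C$ is a representation $\rho$ of $\Gamma$ on $V$ such that $s=\rho(S)$ is proportional to the $S$-matrix and $t=\rho(T)=\mathrm{diag}(t_X)$ is proportional to $\mathrm{diag}(\theta_X)$. It is unique up to the twelve characters of $\Gamma$. We call $\mathcal C$ *irreducible* if $\rho$ is irreducible.

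The modules of a strongly rational vertex operator algebra form a modular category [H]. There $\theta_X=\mathrm e(h_X)$, where $h_X$ is the conformal dimension.

Table 1: The types belonging to a prime $p$

| $p$ | type | rank | example |
|---|---|---|---|
| $2$ | semion | $2$ | $\mathfrak{sl}_2$ at level 1 |
| $2$ | Ising | $3$ | Virasoro model $(3,4)$ |
| $2$ | semion $\boxtimes$ Ising | $6$ | their product |
| odd | $A(q)$, $q\in\{p,p^2\}$, $q\ge5$ | $(q-1)/2$ | Virasoro model $(2,q)$ |
| $3$ | $N(9)$ | $6$ | $\mathfrak{so}_5$ at a ninth root of unity |
| $3$ | $G$ | $12$ | $G_2$ at level 5 |
| odd, $\equiv-1 \bmod 3$ | $N(p)$ | $p-1$ | for $p=5,11,17,23$: the models of [E-S] |

The types are defined as follows.

- A semion category is a pointed modular category of rank 2. An Ising category has rank 3 and Frobenius–Perron dimensions $1,1,\sqrt2$.
- Type $A(q)$ means having the modular data of a Galois conjugate of the integer spin part of $\mathfrak{sl}_2$ at level $q-2$.
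- Type $G$ means having the modular data of a Galois conjugate of $G_2$ at level 5.
- Type $N(l)$ means having the modular representation $\rho_l$ defined in §3. We show in §4 that this determines the modular data up to Galois conjugation.

**Theorem (Classification).** *A modular category is irreducible if and only if it is a Deligne product $\boxtimes_p\,\mathcal C_p$ over finitely many distinct primes $p$, where $\mathcal C_p$ is of a type listed for $p$ in Table 1.*

**Theorem (Finiteness).** *If there is a modular category of type $N(l)$, then $l<10^6$.*

If the twists are pairwise distinct, a matrix commuting with $\rho$ is diagonal. It is then scalar, because the row $0$ of $s$ contains no zero [E, Lemma 1]. The only types in Table 1 with repeated twists are the $A(p^2)$ with $p\ge5$. Hence we obtain:

**Corollary.** *The modular categories with pairwise distinct twists are exactly the products in the Classification Theorem which have no factor $A(p^2)$ with $p\ge5$.*

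We shall use the following facts. General background is in [E-G-N-O].

(F1) *Verlinde's formula.* The matrix $s$ is symmetric and unitary, and $s_{0Y}\ne0$. The characters of the fusion ring are $\chi_Y(X)=s_{XY}/s_{0Y}$. The fusion matrix of $X$ is $N_X=sD_Xs^{-1}$, where $D_X=\mathrm{diag}(\chi_Y(X))$. There is a simple object $o$ with $\chi_o=\mathrm{FPdim}$. In particular $s_{Xo}\neq0$ for all $X$.

(F2) *Galois symmetry* [D-L-N, Theorem II]. The representation $\rho$ is a congruence representation whose level $n$ is the order of $t$. Its entries lie in $\mathbb Q(\mathrm e(1/n))$. Each $\rho(h(a))$ is a signed permutation matrix, and $\sigma_a(s)=\rho(h(a))s$. Consequently $\sigma_a\rho(A)=\rho(A^{(a)})$. If we define $X^a$ by $\rho(h(a))^{-1}e_X=\pm e_{X^a}$, then
$$t_{X^a}=t_X^{a^2},\qquad \sigma_a(s_{XY})=\pm s_{X^aY}.$$

(F3) *Factorization* [M]. The transparent objects of a fusion subcategory have twists $\pm1$ and integral Frobenius–Perron dimensions. If only the unit is transparent, the subcategory is modular and is a Deligne factor of $\mathcal C$. So $\mathcal C$ is a product of *prime* categories, that is, nontrivial ones with no proper nontrivial modular subcategory.

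From now on $\mathcal C$ is irreducible. Its Deligne factors are then irreducible too. Since $s^2$ is scalar, all objects are self-dual. Moreover $\rho=\bigotimes_p\rho_{(p)}$ on $V=\bigotimes_p V_p$, where $\rho_{(p)}$ is irreducible of $p$-power level. We write $s_p$ and $t_p$ for the images of $S$ and $T$ under $\rho_{(p)}$.

## 3. Rational forms and the local factors of a modular representation

Let $\pi$ be an irreducible representation of level $p^\lambda$. An eigenvalue of $\pi(T)$ is called *primitive* if it has order $p^\lambda$. Such eigenvalues exist, since the level is the order of $\pi(T)$.

**Lemma (Multiplicity one).** *Primitive eigenvalues are simple.*

The proof is in the appendix to this section.

A *rational form* of $\pi$ is a positive definite quadratic space $\Lambda$ over $\mathbb Q$, with a realization of $\pi$ on $\Lambda\otimes\mathbb Q^{ab}$, such that $\sigma_a\pi(A)=\pi(A^{(a)})$ and $\pi(A^*)$ is the transpose of $\pi(A)$. The eigenspaces of $T$ are then defined over $\mathbb Q$.

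**Lemma (Rational forms).** *The representation $\pi=\rho_{(p)}$ has the following properties.*

*(a) It has a rational form.*

*(b) For every rational form of $\pi$ there is a $\kappa\in\mathbb Q^*$ such that each $m$-dimensional eigenspace of $T$ has discriminant $\kappa^m$ modulo squares.*

*(c) If $h(a)$ has odd order and preserves an eigenspace of $T$, it fixes a nonzero vector in it.*

*Proof.* Choose a primitive eigenvector of $T$ in each of the other factors, and let $w$ be their tensor product. By multiplicity one, $V_p\otimes w$ is an eigenspace of a power of $t$. Hence it is spanned by some of the $e_X$. By (F2) their rational span is a rational form of $\pi$.

This form has an orthonormal eigenbasis which the $h(a)$ permute up to sign. That gives (c), and it gives (b) with $\kappa=1$ for this form.

The intertwiners between two rational forms constitute a Galois stable line. By Hilbert's Theorem 90 this line contains a rational map, and by Schur's lemma that map is a similitude. So (b) holds for every rational form. □

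We next recall the irreducible representations of prime power level [N], [N-W]. A finite quadratic module $(M,Q)$, with bilinear form $B$ and Gauss sum $\gamma$, has the Weil representation
$$T\mapsto\mathrm{diag}\big(\mathrm e(Q(x))\big),\qquad S\mapsto\gamma^{-1}\big(\mathrm e(-B(x,y))\big)_{x,y}.$$
For the modules below this is a true representation, and $h(a)$ maps $f(x)$ to $\pm f(ax)$. The space $\mathbb Q^M$ with its standard scalar product satisfies the conditions for a rational form.

*Unary modules.* Let $q=p^\lambda$ be odd and $Q(x)=rx^2/q$ on $\mathbb Z/q$, with $r$ a unit. Let $\omega_q^+$ and $\omega_q^-$ be the representations on the even and on the odd functions. If $\lambda\ge2$, we restrict to functions orthogonal to all functions with support in $p\mathbb Z$ and period $p^{\lambda-1}$.

*Binary modules.* Here $M$ is a ring with a conjugation $x\mapsto\bar x$, and $Q(x)=rx\bar x/p^\lambda$. There are three kinds.

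- *Split:* $M=(\mathbb Z/p^\lambda)^2$.
- *Inert:* $M$ is the unramified quadratic extension of $\mathbb Z/p^\lambda$.
- *Ramified,* for odd $p$: $M=\mathbb Z_p[\sqrt d]/(p^{\lambda-j}\sqrt d)$, where $d$ has valuation $j$ and $1\le j\le\lambda-1$.

Let $U$ be the group of elements of norm 1, and $U_0$ the subgroup fixing $pM$ pointwise. For a character $\chi$ of $U$, let $\pi(\chi)$ be the representation on the functions with $f(ux)=\chi(u)f(x)$. Call $\chi$ *primitive* if it is nontrivial on $U_0$ and $\chi^2\ne1$. The functions in $\pi(\chi)$ then vanish on $pM$.

Nobs and Wolfart proved the following.

- For odd $p$, the irreducible representations of level $p^\lambda>1$ are the $\omega^\pm_q$, the $\pi(\chi)$ with $\chi$ primitive, and, for $\lambda=1$, the Steinberg representation. The last is $\pi(1)$ for the inert module.
- For primitive characters, $\pi(\chi)\cong\pi(\chi')$ only if $\chi'=\chi^{\pm1}$.
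- For $p=2$ and $\lambda\ge4$, the irreducible representations in which the central element $z=h(1+2^{\lambda-1})$ acts as $-1$ are the split and inert $\pi(\chi)$ with $\chi$ primitive. These are their types $D_\lambda(\chi)$ and $N_\lambda(\chi)$. The order of $\chi$ is then divisible by 4.

For $l=9$ or an odd prime $l\equiv-1\bmod 3$, we let $\rho_l$ be $\pi(\chi)$ for the inert module modulo $l$ and $\chi$ of order 3. The eigenvalues of $\rho_l(T)$ are the primitive $l$-th roots of unity, each occurring once. For prime $l$ this is the representation of [E-S].

**Theorem (Local factors).** *For odd $p$, the representation $\rho_{(p)}$ is one-dimensional or one of the following:*

*(i) $\omega_q^-$ with $q\in\{p,p^2\}$ and $q\ge5$, possibly twisted by a character if $q=9$;*

*(ii) $\rho_l$;*

*(iii) one of at most six representations of level 27 and dimension 12, in which $T$ has simple spectrum and $S$ has no nonzero matrix coefficient between two non-primitive eigenvectors;*

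*(iv) the Steinberg representation of level 3.*

*If $\rho_{(2)}$ has level $2^\lambda\ge16$, then $\rho_{(2)}(z)=1$.*

*Proof. Binary modules.* Suppose $\rho_{(p)}=\pi(\chi)$ with $\chi$ primitive. Comparing traces in (a) gives $\pi(\sigma\chi)\cong\pi(\chi)$ for all $\sigma$. So $\chi$ has order 3, 4 or 6.

Consider the functions $f\colon M\to\mathbb Q(\chi)$ with $f(ux)=\chi(u)f(x)$ and $f(\bar x)=\overline{f(x)}$, with the quadratic form $\sum|f(x)|^2$. They are the invariants in $\mathbb Q^M\otimes\mathbb Q(\chi)$ of the group generated by $U$ and the conjugation. Thus they constitute a rational form of $\pi(\chi)$.

Suppose a free orbit $Ux$ carries a one-dimensional eigenspace, and $\bar x=ux$. The discriminant of this eigenspace is $|U|\,|w|^2$, where $w\ne0$ solves $\bar w=\chi(u)w$. This applies to every unit $x$. For $x=1$ we may take $w=1$.

In the split and inert cases every $u\in U$ has the form $\bar x/x$ with a unit $x$. If $\chi$ has order 4 or 6, choose $u$ such that $\chi(u)$ generates the image. Then $w=1+\overline{\chi(u)}$ has $|w|^2=2$ or $3$, contradicting (b). Hence $\chi$ has order 3. This proves the statement about $p=2$.

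In the split case, the eigenspace for the eigenvalue 1 is carried by the two axes. There $h(a)$ has the eigenvalues $\chi(a)^{\pm1}$. An $a$ of 3-power order with $\chi(a)\ne1$ contradicts (c).

In the inert case, $U$ is cyclic of order $(p+1)p^{\lambda-1}$. A primitive character of order 3 exists only if $\lambda=1$ and $3\mid p+1$, or if $p^\lambda=9$. This is (ii).

In the ramified case $U=\{\pm1\}\times U_1$ with a $p$-group $U_1$, so $p=3$. The elements $u=u_1+u_2\sqrt d$ of $U_1$ are parametrized by $u_2$ modulo $3^{\lambda-j}$. The subgroup $U_0$ is given by $3^{\lambda-j-1}\mid u_2$. The second coordinate of $u^3$ is $u_2(3+4du_2^2)$. Since $\chi$ is trivial on cubes in $U_1$, the group $U_0$ cannot consist of cubes. This leaves two possibilities: $j=\lambda-1$, or $\lambda=3$ and $d\equiv-3\bmod9$.

If $j=\lambda-1$, then $M=\mathbb Z/3^\lambda\oplus\mathbb Z/3$. The map $f\mapsto f(x)-f(\bar x)$ embeds $\pi(\chi)$ in the tensor product of a unary Weil representation with the one-dimensional space of odd functions on $\mathbb Z/3$. After changing $\rho$ by a character we are in the unary case below.

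In the other case we may take $d=-3$. The group $U$ has order 18 and acts freely outside $3M$. There are nine orbits of units and three orbits of unit multiples of $\sqrt{-3}$. Their norms are distinct, so $T$ has twelve distinct eigenvalues.

If $\chi(-1)=-1$, then $x=\sqrt{-3}$ gives $w=\sqrt{-3}$, contradicting (b). So $\chi$ is one of the six characters of $U_1$ which are nontrivial on $U_0$. Up to inversion there are three, and there are two square classes of $r$. If $x$ and $y$ are multiples of $\sqrt{-3}$, then $B(x,uy)$ does not depend on $u\in U_0$. Hence the corresponding matrix coefficients of $S$ vanish. This is (iii).

*The Steinberg representation.* Its eigenspaces are lines. They are spanned by $\delta_0$, of norm 1, and by characteristic functions of circles, of norm $p+1$. By (b) the number $p+1$ is a square, so $p=3$.

*Unary modules.* Let $\lambda\ge3$. Consider the eigenspace carried by the $x\equiv\pm p\bmod p^{\lambda-1}$. In $\omega_q^\pm$ it has dimension $p-1$. The element $h(1+p^{\lambda-2})$ permutes each of the two residue classes cyclically. Its fixed vectors therefore have period $p^{\lambda-1}$, and none lies in $\omega_q^\pm$. This contradicts (c).

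In $\omega_p^+$ and $\omega^+_{p^2}$ the vector $\delta_1+\delta_{-1}$ shows that $\kappa=2$. In $\omega_p^+$ the vector $\delta_0$ has norm 1, contradicting (b).

For $\omega_{p^2}^+$ put $m=(p-1)/2$. The even functions with support in $p\mathbb Z$ have discriminant $2^m$, and the characteristic function of $p\mathbb Z$ has norm $p$. Its orthogonal complement is the eigenspace for the eigenvalue 1. This has dimension $m$ and discriminant $2^m/p$, again contradicting (b). Only (i) and the one-dimensional $\omega_3^-$ remain. □

**Appendix.** *Proof of multiplicity one.* We use Gelfand's trick. Let $\psi$ be a faithful character of $\langle T\rangle\subset\mathrm{SL}(2,\mathbb Z/p^\lambda)$. It suffices to show that the convolution algebra of the functions with $\phi(T^xAT^y)=\psi(T^{x+y})\phi(A)$ is commutative.

Let $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ lie in the support of such a function. If $cx=0$, then $AT^xA^{-1}=T^{a^2x}$, and hence $(a^2-1)x=0$. Thus $a^2\equiv1\bmod c$, and so $a\equiv d\bmod c$. Therefore some $T^yA$ is fixed by $*$. The anti-automorphism $*$ consequently acts trivially on the algebra, which is thus commutative. □

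## 4. Splitting off the odd primes

Fix an odd prime $p$, and write $V=V_p\otimes V'$ as a tensor product of unitary representations.

**Lemma (Splitting).** *Suppose that $t_p$ has simple spectrum, so that $e_0=v\otimes w$. Then the simple objects $X$ with $e_X\in V_p\otimes w$ span a modular subcategory.*

*Proof.* Every $e_Y$ has the form $u\otimes w'$ with an eigenvector $u$ of $t_p$. If $e_X=v'\otimes w$, then
$$\chi_Y(X)=\langle s_pu,v'\rangle/\langle s_pu,v\rangle .$$
This depends only on the line spanned by $u$. Hence $D_X$, and with it $N_X$, has the form $R\otimes1$.

Consider the block of $N_X$ between two eigenspaces of $t_p$, in the bases of simple objects. It is a scalar times a unitary matrix, and its entries are nonnegative. It is therefore a multiple of a permutation matrix. So if $e_Y\in V_p\otimes w$, every simple constituent of $X\otimes Y$ lies in $V_p\otimes w$.

The twists of these objects are distinct and of odd order. By (F3) the subcategory is modular. □

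**Theorem (Prime categories at odd primes).** *Let $\mathcal C$ be prime, and let $\rho_{(p)}$ be as in (i), (ii) or (iii). Then $\mathcal C$ is of type $A(q)$, $N(l)$ or $G$, respectively. Any two categories of type $N(l)$ have Galois conjugate modular data.*

*Proof. Case (i).* We may assume $\rho_{(p)}=\omega_q^-$. If $q=p^2$, the non-primitive eigenvectors are odd functions with support in $p\mathbb Z$, and $S$ has no nonzero matrix coefficients between them. But $s_{00}$ and $s_{oo}$ are nonzero. So for both values of $q$ we have
$$e_0=v_x\otimes w,\qquad e_o=v_y\otimes w',$$
where $v_x=\delta_x-\delta_{-x}$ and $x,y$ are units.

By (F2) there is a simple object $X$ with $e_X=\pm v_{2x}\otimes w$. Put $\varphi=4\pi rxy/q$. Then
$$\mathrm{FPdim}\,X=|\sin2\varphi/\sin\varphi|=|2\cos\varphi| .$$
A Frobenius–Perron dimension dominates its conjugates, so $\mathrm{FPdim}\,X=2\cos(\pi/q)$.

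The fusion graph of $X$ on the subcategory which it generates has this norm. Since $q$ is odd, it is the path with $q-1$ vertices or the tadpole with $(q-1)/2$ vertices. The unit is an end vertex without loop. Hence $X\otimes X$ generates a subcategory $\mathcal D$ with the fusion rules of the integer spin part of $\mathfrak{sl}_2$ at level $q-2$.

The nontrivial simple objects of $\mathcal D$ have dimensions $\sin(k\pi/q)/\sin(\pi/q)$ with $1<k<q-1$. Each of these has a conjugate of absolute value at most 1, so none is an integer. By (F3), $\mathcal D$ is modular, and so $\mathcal D=\mathcal C$. By the theorem of Fröhlich and Kerler [F-K], a modular category with these fusion rules is a Galois conjugate of the standard one.

*Cases (ii) and (iii).* The eigenvalues of $t_p$ have order greater than 3. So the subcategory in the Splitting Lemma contains an object $0^a\ne0$. It therefore equals $\mathcal C$, and $V'$ is one-dimensional. We may assume $\rho=\rho_{(p)}$.

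We claim that $\rho$ and $t_0$ determine the modular data. Since $t$ has simple spectrum, a second solution is $s'=DsD$ with a diagonal matrix $D$ of signs, $D_0=1$. Its fusion coefficients are $D_XD_YD_ZN_{XY}^Z$. These are nonnegative, so $D$ defines a grading of $\mathcal C$ by $\{\pm1\}$. A nontrivial grading of a modular category yields a nontrivial invertible object. That object is self-dual, so its twist has order dividing 4. This is impossible, because the twists are distinct and of odd order. Hence $D=1$. This argument did not use that $\mathcal C$ is prime.

The representation $\rho_l$ is equivalent to all its Galois conjugates, since every unit is a norm from the inert ring. The Galois group permutes the possible values of $t_0$ transitively. This settles (ii).

In case (iii), $t_0$ is primitive because $s_{00}\ne0$. The automorphisms $\sigma_{a^2}$ preserve the class of $\rho$ and permute the nine primitive eigenvalues transitively. It remains to see that all six representations come from $G_2$ at level 5 or its complex conjugate.

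The conformal dimensions of that model are $(a^2+3ab+3b^2+5a+9b)/27$, with $a,b\ge0$ and $a+2b\le5$. Modulo 27 the numerators are
$$0,\ 3,\ 5,\ 6,\ 9,\ 12,\ 14,\ 15,\ 18,\ 21,\ 23,\ 24 .$$
They are distinct. So the model is irreducible, and its three modular representations of level 27 are of the kind (iii).

Suppose two of these three were equivalent. Then $s_{XX}=s_{00}$ for an object $X=0^a$ with $\sigma_a$ of order 3 on $\mathbb Q(\mathrm e(1/27))$. Since $s_{XX}=\sigma_a^2(s_{00})$, the number $s_{00}$ would be fixed by $\sigma_a$. Then $X\neq0$ would have dimension 1, and this model has no such object. Complex conjugation changes the square class of $r$ and gives three further representations. □

## 5. The prime two and the proof of the classification

The first lemma uses the simple current modular invariant. For an invertible object $J$, let $c_J$ be its self-braiding. As $J$ is self-dual, $c_J^4=1$.

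**Lemma (Invertible objects).** *Let $J\neq0$ be invertible. Then $c_J\ne1$. If $c_J=-1$, then $J\otimes X\cong X$ for some simple object $X$.*

*Proof.* Let $c=c_J=\pm1$, and put $N=N_J$ and $D=D_J$. One has $\theta_{J\otimes X}=c\,\chi_X(J)\,\theta_X$. It follows that $N$ and $D$ are commuting involutions and that $tNt^{-1}=cND$. Conjugation by $s$ interchanges $N$ and $D$. So $N+D+cND$ commutes with $\rho$ and is scalar.

Since $D\ne1$, there is an $X$ with $\chi_X(J)=-1$. Our operator maps
$$e_X\mapsto-e_X+(1-c)e_{J\otimes X},\qquad e_o\mapsto e_o+(1+c)e_{J\otimes o}.$$
It can be scalar only if $c=-1$ and $J\otimes X\cong X$. □

**Theorem (The remaining prime categories).** *Let $\mathcal C$ be prime, and suppose that no $\rho_{(p)}$ is as in (i), (ii) or (iii). Then $\mathcal C$ is a semion or an Ising category.*

*Proof.* The level of $\rho$ divides $3\cdot2^\lambda$, where $2^\lambda$ is the level of $\rho_{(2)}$. We first show that $\mathrm{FPdim}\,\mathcal C$ is an integer.

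If $\lambda\le3$, every $h(a)$ is central. So all $\chi_Y(X)$ are rational, and we are done.

*The case $\lambda\ge4$.* We work in $\rho_{(2)}$, where $z=1$. Put
$$\bar T=STS^{-1},\qquad E=T^{2^{\lambda-1}},\qquad F=\bar T^{2^{\lambda-1}},\qquad H=h(1+2^{\lambda-2}).$$
The commuting involutions $E$, $F$, $EF$ are permuted transitively by $\Gamma$. They have no common fixed vector, because $E$, $F$, $z$ generate the principal congruence subgroup of level $2^{\lambda-1}$ modulo $2^\lambda$. Labelling eigenspaces by the signs of $E$ and $F$, we get three summands of equal dimension:
$$V_2=V_{+-}\oplus V_{-+}\oplus V_{--}.$$
Here $S$ interchanges the first two summands, and $T$ the last two. The stabilizer $\langle S,T^2\rangle$ of $V_{--}$ acts irreducibly on it.

Call a simple object primitive if its $t_2$-eigenvalue is primitive, that is, if $E=-1$ on it. We see that $s_{WW'}=0$ when $W$ and $W'$ are both non-primitive. Hence $0$ and $o$ are primitive.

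If $\rho_{(3)}$ were the Steinberg representation, the Splitting Lemma and multiplicity one would now give a proper modular subcategory of rank 3. So after a twist we may assume that $\rho=\rho_{(2)}$ and that $s$ is real.

The involution $H$ commutes with $S$ and $T^2$, and $THT^{-1}=HE$. Thus $H$ acts as a sign $\eta$ on $V_{--}$ and as $-\eta$ on $V_{-+}$. In particular $He_0=-\eta Fe_0$, and so $sHe_0=-\eta Ese_0$.

For $\lambda=4$ this says that $\sigma_5(s_{0o})=\pm s_{0o}$. As $5$ and $-1$ generate $(\mathbb Z/16)^*$, the number $\mathrm{FPdim}\,\mathcal C=s_{0o}^{-2}$ is an integer.

*The case $\lambda\ge5$ is impossible.* Put $y=2^{\lambda-3}$, $G=h(1+y)$ and $\Phi=\bar T^y$. Multiplying matrices, and using $2y^2\equiv0\bmod2^\lambda$ and $z=1$, one finds
$$G^2=H,\qquad GT^2G^{-1}=T^2E,\qquad G\Phi=\Phi G,\qquad T^2\Phi T^{-2}=\Phi HE .$$
In particular $G$ and $\Phi$ commute with $T^4$.

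By multiplicity one, the eigenspace $L$ of $T^4$ containing $e_0$ has dimension 4. It is stable under $T$, $G$, $\Phi$ and $F=\Phi^4$. Hence $L'=L\cap V_{--}$ has dimension 2. On $L'$ the operators $T^2$ and $G$ anticommute, so they generate $\mathrm{End}(L')$. Moreover $\Phi$ commutes with $G$, and $T^2\Phi T^{-2}=-\eta\Phi$ on $L'$.

Let $e'\in L'$ be the projection of $e_0$. For primitive $W$, the vector $se_W$ is an eigenvector of $\Phi$ with eigenvalue $t_W^y$, and $s_{0W}=\langle se_W,e'\rangle$.

Suppose $\eta=1$. Then $\Phi$ is a multiple of $G$ on $L'$, and $G$ has eigenvalues $\pm1$ there. Only one $G$-component of $e'$ pairs nontrivially with $se_W$. Hence $\sigma_{1+y}(s_{0W})=\pm s_{0W}$ for primitive $W$. Taking $W=o$, we see that $0^{1+y}$ is invertible. So the same relation holds for all $W$. Then $\sigma_{1+y}^2$ fixes the row $0$ of $s$, that is, $He_0=e_0$. This is absurd, since $He_0$ has the $T$-eigenvalue $-t_0$.

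Suppose $\eta=-1$. Then $\Phi$ is scalar on $L'$. As $s_{0W}\ne0$, we get $t_W^y=t_0^y$ for all primitive $W$. Units congruent to 1 modulo 8 are squares, so the primitive objects are exactly the $0^a$. Their number is $2m$, where $m=2^{\lambda-4}$, and there are $m$ non-primitive objects.

For non-primitive $W$, the vector $se_W$ lies in $V_{-+}$ and is fixed by $H$. So $s_{0W}$ lies in the field $k=\mathbb Q(\cos(2\pi/2^{\lambda-2}))$, which has degree $m$. For non-primitive $W,W'$, the orthogonality of $s$ now reads
$$2\,\mathrm{Tr}_{k/\mathbb Q}(s_{0W}s_{0W'})=\delta_{WW'} .$$
Thus $k$ has a basis of discriminant $2^{-m}$, which is a square. But a cyclic field of even degree has non-square discriminant. This is a contradiction.

*Conclusion.* We have shown that $\mathrm{FPdim}\,\mathcal C$ is an integer, so it equals the global dimension. By the Cauchy theorem [B-N-R-W], its prime divisors divide the order of the twists. It is therefore of the form $2^a3^b$, and $\mathcal C$ is solvable [E-N-O, Theorem 1.6].

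A nontrivial Tannakian subcategory would be the representation category of a solvable group. It would contain an invertible $J\ne0$ with $c_J=1$, which the lemma excludes. By Natale [Na, Theorem 1.1], a solvable braided fusion category without nontrivial Tannakian subcategories is pointed, or is the product of a pointed and an Ising category.

Being prime, $\mathcal C$ is Ising or pointed. In the pointed case the lemma gives $c_J=\pm i$ for each $J\neq 0$. Such a $J$ generates a semion category, which must be all of $\mathcal C$. □

*Proof of the Classification Theorem.* Decompose $\mathcal C$ into prime factors. Each factor is of one of the types found above, and so has a modular representation of prime power level. Let $\mathcal C_p$ be the product of the factors belonging to $p$.

Let $p=2$. Two Ising factors would give an invertible object with $c_J=1$. Two semion factors would give one with $c_J=\pm1$ which fixes no simple object. The lemma excludes both.

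Let $p$ be odd, and suppose that $\mathcal C_p$ has at least two factors. Its representation must appear in the Theorem on local factors. For $p=3$ its dimension would be at least 16, which is too large. For $p\ge5$, a factor $A(p^2)$ would also make it too large. So the level is $p$, and $((p-1)/2)^2\le p-1$. This forces $p=5$ and the representation $\rho_5$, so $\mathcal C_5$ is of type $N(5)$.

Conversely, every type in Table 1 is irreducible. For $A(q)$ the representation is $\omega_q^-$ up to a character, and in all other cases the twists are distinct. Finally, a tensor product of irreducible representations of coprime levels is irreducible. □

## 6. Cubic exponential sums and the end of the series $\rho_l$

Let $l\equiv-1\bmod3$ be an odd prime, and let $\mathcal C$ have the modular representation $\rho_l$. By [E-S, §4], in a suitable basis
$$\rho_l(T)=\mathrm{diag}(\mathrm e(r/l)),\qquad \rho_l(S)=(\lambda(rr')),\qquad \lambda(r)=-\frac1l\sum_{x\bar x=r}\chi(x)\,\mathrm e\Big(\frac{x+\bar x}l\Big).$$
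Here $r,r'\in\mathbb F_l^*$, and $\chi$ is a cubic character of $\mathbb F_{l^2}^*$. Put
$$K(a)=l^{-1/2}\sum_{y\in\mathbb F_l}\mathrm e\big((y^3-3ay)/l\big).$$
Cubing permutes $\mathbb F_l$. Hence $K(0)=0$, and $\sum_aK(a)K(ab)$ equals $l$ for $b=1$ and vanishes otherwise.

For $a\ne0$ one has $\lambda(a^3)=-K(a)/\sqrt l$, an identity of Duke and Iwaniec [D-I]. To see it, write $y=w+a/w$, where $w\in\mathbb F_l^*$ or $w\bar w=a$. This covers each $y$ twice, and $y^3-3ay=w^3+(a/w)^3$. Therefore $2\sqrt l\,K(a)$ equals
$$\sum_{x\in\mathbb F_l^*}\mathrm e\Big(\frac{x+a^3/x}l\Big)+\sum_{x\bar x=a^3}\big(1+\chi(x)+\bar\chi(x)\big)\,\mathrm e\Big(\frac{x+\bar x}l\Big).$$
The terms without $\chi$ add up to $2\sum_y\mathrm e(y/l)=0$. The sums with $\chi$ and with $\bar\chi$ are equal. This proves the identity.

So the simple objects are labelled by elements $a_X\in\mathbb F_l^*$, and there are signs $\varepsilon_X$ with
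$$t_X=\mathrm e(a_X^3/l),\qquad s_{XY}=-\varepsilon_X\varepsilon_YK(a_Xa_Y)/\sqrt l .$$

**Lemma (Row sums).** *Let $Y=0^b$, where $2b\equiv1\bmod l$. Then, for all $W$,*
$$x_W:=\sum_Xs_{XW}=s_{YW}^2/s_{0W}.$$

This consequence of the indicator formula goes back to Coste and Gannon [C-G].

*Proof.* Since $X$ is self-dual, Bantay's formula [B], [N-S] states that
$$\nu(X)=\sum_{Z,Z'}N_{ZZ'}^X\,s_{0Z}s_{0Z'}\,(t_Z/t_{Z'})^2$$
equals $\pm1$. By Verlinde's formula,
$$\nu(X)=\sum_W\frac{s_{XW}}{s_{0W}}\,\big|(st^2s)_{0W}\big|^2.$$
From $T^bST^2ST^b=h(b)S$ we get $|(st^2s)_{0W}|=|s_{YW}|$. Hence $\nu(X)=N_{YY}^X\ge0$, and so $\nu(X)=1$. Now use the orthogonality of $s$. □

**Lemma (Fourth moments).** *One has $\sum_aK(a)^4=2l-1$. For $b\ne0,1$ one has $|\sum_aK(a)^3K(ab)|\le2\sqrt l$.*

*Proof.* Let $C=y_1^3+y_2^3+y_3^3-b^{-3}(y_1+y_2+y_3)^3$, and let $n$ be the number of points of the plane curve $C=0$ over $\mathbb F_l$. Summing first over $a$, and then along the lines through the origin, gives
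$$\sum_aK(a)^3K(ab)=\frac1l\sum_{y\in\mathbb F_l^3}\mathrm e(C(y)/l)=n-l-1 .$$
For $b=1$ the curve is a triangle, and $n=3l$. For $b^3=9$ its only singularity is a node at $(1:1:1)$, so it is irreducible and $|n-l-1|\le1$. In all other cases it is smooth, and Hasse's bound applies. □

Write $\mathbb E$ for the mean over $a\in\mathbb F_l$.

**Lemma (Three averages).** *Let $l\ge10^6$ and $\delta=l^{-1/4}$. Then*
$$\mathbb E\,|K|>0.842,\qquad \mathbb E\,(2|K|-|K|^3)>0.327,\qquad \mathbb E\,\frac{\delta^2}{\delta^2+K^2}<0.0633 .$$

The proof is in the appendix to this section.

*Proof of the Finiteness Theorem.* Suppose $l\ge10^6$. Replacing $s$ by $-s$ if necessary, which preserves the row sum formula, we have
$$k_X:=\sqrt l\,s_{Xo}=|K(a_Xa_o)| .$$
Put $g_W=\sum_Xs_{XW}(2k_X-k_X^3)$. Since $2k-k^3$ is an odd function of $k$, the signs $\varepsilon_X$ cancel:
$$g_W=\pm\, l^{-1/2}\sum_aK(aa_W)\big(2K(aa_o)-K(aa_o)^3\big).$$
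By the lemma on fourth moments, $|g_W|\le2$ for $W\neq o$, and $|g_o|=l^{-1/2}$. Furthermore $x_o=\sqrt l\;\mathbb E|K|\le\sqrt l$. As $s$ is orthogonal,
$$0.327\,l<\sum_X(2k_X-k_X^3)=\sum_Wx_Wg_W\le1+2\sum_{W\ne o}|x_W| .\tag{1}$$

On the other hand, $\sum_Wx_W^2=l-1$. Hence
$$\sum_{W\ne o}x_W^2<(1-0.842^2)\,l<0.292\,l .$$
The row sum formula gives $\sum_Wx_W^2s_{0W}^2=\sum_Ws_{YW}^4<2/l$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_{W\ne o}|x_W|\Big)^2\le\sum_{W\ne o}x_W^2\Big(1+\frac{l\,s_{0W}^2}{\delta^2}\Big)\cdot\sum_W\frac{\delta^2}{\delta^2+l\,s_{0W}^2}<\big(0.292\,l+2\sqrt l\big)\cdot0.0633\,l .$$
The last expression is less than $(0.137\,l)^2$. So the right hand side of (1) is less than $0.275\,l$, a contradiction. □

The relation $\sum_Wx_W^2=l-1$ also gives a test for a single prime. If the type $N(l)$ occurs, then $K(a)\neq0$ for all $a\ne0$, and
$$\sum_{a\ne0}\frac{K(\beta a)^4}{K(a)^2}=l(l-1),\qquad\text{where }4\beta^3=1\text{ in }\mathbb F_l.\tag{2}$$

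**Appendix.** *Proof of the lemma on three averages.* The numbers $K(a)$ are the Frobenius traces of the normalized Airy sheaf. This sheaf is lisse of rank 2 and pure of weight 0 on the affine line, with slopes $3/2$ at infinity. For $l>7$ its geometric and arithmetic monodromy groups are $\mathrm{SL}_2$ ([K]; see also [L]).

For $j\ge1$, its $j$-th symmetric power is therefore geometrically irreducible and nontrivial. By the Euler–Poincaré formula, its $H^1_c$ has dimension at most $\frac32(j+1)-(j+1)$. Write $K=2\cos\vartheta$ and $U_j(K)=\sin((j+1)\vartheta)/\sin\vartheta$. Deligne's theorem gives
$$|\mathbb E\,U_j(K)|\le\frac{j+1}{2\sqrt l}\qquad(j\ge1).\tag{3}$$

We have $2\cos2j\vartheta=U_{2j}-U_{2j-2}$ for $j\geq1$, and $\mathbb EK^2=1$. Hence $\mathbb E\cos2j\vartheta$ differs from its mean for the Sato–Tate measure by at most $\epsilon_j=\min(1,j/1000)$. For $j=0,1$ it does not differ at all. Now
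$$|K|=\frac4\pi+\frac8\pi\sum_{j\ge1}\frac{(-1)^{j-1}\cos2j\vartheta}{4j^2-1},\qquad \frac8\pi\sum_{j\ge1}\frac{\epsilon_j}{4j^2-1}<0.006 .$$
The Sato–Tate mean of $|K|$ is $8/3\pi>0.8488$. This proves the first estimate.

Next, $2|K|-|K|^3=-2\cos2\vartheta\cdot|K|$ has Sato–Tate mean $16/15\pi>0.3395$. Multiply the series by $2\cos2\vartheta$ and use $\epsilon_{j-1}+\epsilon_{j+1}\le2\epsilon_j$. The error is then less than $0.012$, which proves the second estimate.

Finally, let $0<r<1$ satisfy $r^{-1}-r=\delta$. The generating series of the $U_j$ yields
$$\frac{\delta^2}{\delta^2+K^2}=\delta\sum_{j\ge0}(-1)^jr^{2j+1}U_{2j}(K).$$
One has $\sum_{j\geq 0}(2j+1)r^{2j+1}=\sqrt{\delta^2+4}/\delta^2$ and $l^{-1/2}=\delta^2$. By (3), the mean is thus at most
$$\delta+\tfrac12\delta\sqrt{\delta^2+4}<2.001\,\delta<0.0633 .\qquad\square$$

## 7. Comparison to earlier classifications

The categories of type $N(5)$ in [E-S] are products of a Fibonacci and a Lee–Yang category. The models $\mathcal W(2,4)$, $\mathcal W(2,6)$ and $\mathcal W(2,8)$ of [E-S] are minimal models of the principal $\mathcal W$-algebras of $B_2$, $G_2$ and $E_7$. They are rational by [A]. Their conformal dimensions, listed in [E-S, Table 1], are pairwise incongruent, so they have the types $N(11)$, $N(17)$ and $N(23)$. For the realization of $N(9)$ see [G]. Thus every entry of Table 1 occurs, with the possible exception of $N(l)$ for $23<l<10^6$.

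In rank less than 24, our prime categories with distinct twists agree with the fusion algebras found by Eholzer [E, Table 12]. His algebras $B_9$, $G_9$, $B_{11}$, $G_{17}$, $E_{23}$ are our $N(9)$, $G$, $N(11)$, $N(17)$, $N(23)$. He had also noticed that rationality singles out the cubic characters at prime level. He does not assume the existence of a category, whereas we use it in (F2), (F3), §5 and the indicator formula. Our theorems show that beyond his range the only new prime factors are the $A(q)$ and at most finitely many $N(l)$.

Ng, Wang and Zhang [N-W-Z] classified the modular categories on whose simple objects the Galois group acts transitively. They showed that these are irreducible, and that they are the products of categories $A(p)$ for distinct primes $p$. The appeal to [F-K] in §4 follows their work. Categories with two Galois orbits are studied in [P-S-Y-Z]. Modular data of rank at most 12 have been studied by computer, starting from their representations, in [N-R-W-W] and [N-R-W]. In the present paper no bound on the rank or on the number of Galois orbits is assumed.

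It remains to decide whether $N(l)$ occurs for any prime $23<l<10^6$. Eholzer's numerical checks say no for $l<167$. If equation (2) fails for all these primes, then the five models of [E-S] exhaust the modular data of the series $\rho_l$ at prime level, up to Galois conjugation.
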